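\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\im}{\textup{i}}
\newcommand{\tpi}{2\pi\im}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Cg}{\mathfrak{C}_{g}}
\newcommand{\Sg}{\mathcal{S}_{g}}
\newcommand{\Xt}{\widetilde{\mathfrak{X}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

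\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Twisted Heisenberg Modules on a Riemann Surface]{Twisted Heisenberg Modules and the Moonshine Module on a Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the genus $g$ correlation generating function of the Heisenberg generalized vertex operator algebra when each Schottky handle carries a twisted module and an automorphism commuting with the twist, and we prove convergence on the whole Schottky parameter space. The answer involves a Fredholm determinant and differentials with values in a flat orthogonal bundle, and contains Tuite's theorem as the untwisted case. We deduce a closed formula for the partition function of the Moonshine module at every genus in terms of Jacobian and Prym period matrices.
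\end{abstract}
\maketitle

\section{Introduction}
Tuite \cite[Theorem~5.4]{T2} found all correlation functions of the Heisenberg generalized Vertex Operator Algebra (VOA) on a genus $g$ Schottky surface with an ordinary Fock module on each handle. His theorem covers lattice VOAs but not their orbifolds, whose handles carry twisted modules and automorphisms. We extend it to that setting. In rank $d$, the $a$th handle may carry a module twisted by any $\sigma_a\in O(d)$ of finite order, together with any $\tau_a\in O(d)$ commuting with $\sigma_a$. Twists on different handles need not commute, so the monodromy group may be non-abelian and infinite. Theorem~\ref{thm:main} evaluates the generating function for all correlation functions and proves its convergence. From it we derive, in Theorem~\ref{thm:orb}, the genus $g$ partition function of the reflection orbifold of every even unimodular lattice VOA, and so of the Moonshine module $V^\natural$ \cite{FLM}.

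Tuite and Welby \cite{TW} have since developed genus $g$ Zhu recursion and applied it to the Heisenberg generalized VOA, again for untwisted modules. Gui and Zhang \cite{G,GZ} prove convergence of sewing for $C_2$-cofinite VOAs, which include $V^\natural$ but not the Heisenberg VOA. Carpi and Codogni \cite{CC} show that the partition function of a holomorphic VOA, divided by that of the Heisenberg VOA of the same central charge, is a Teichm\"uller modular form. For $V^\natural$ this form has been described in low genus by modularity arguments \cite{T1,GV}, but to our knowledge no formula for general $g$ has been proved. The genus one traces for reflection orbifolds are computed in \cite{DM,MM,A}. In physics, the role of Prym periods for a $\Z_2$-twisted boson has long been known \cite{Za,Be,DVV}, and \cite{GM} treats permutation twists on the sphere. Our sewing method descends from that of Yamada \cite{Y} and Mason and Tuite \cite{MT1,MT2}. The idea of finding the twisted determinant from a theory in which the reflection is an inner automorphism is taken from Dijkgraaf, Verlinde and Verlinde \cite{DVV}.

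Section~2 recalls the Gaussian identity that we use in place of the MacMahon Master Theorem. Section~3 constructs the twisted differentials and computes their periods by sewing. Section~4 replaces each handle by a vector defined through twisted genus one traces and proves the main theorem. Section~5 treats lattice orbifolds and ends with examples. The Appendix shows that handle vectors reproduce the Schottky sums of \cite{T2}.

\section{A Gaussian Master Theorem}
The following identity is classical.

\begin{theorem}\label{thm:gauss}
Let $S(t)$ be a quadratic polynomial in $t=(t_1,\ldots,t_n)$ with Hessian $B$. Let $C$ be a symmetric matrix, $c$ a vector and $v=\nabla S(c)$. As formal power series in the entries of $C$ and $c$,
\[
e^{\half\partial^{\top}C\partial+c^{\top}\partial}\,e^{S(t)}\Big|_{t=0}
=\frac{\exp\left(S(c)+\half v^{\top}C(I-BC)^{-1}v\right)}{\det(I-BC)^{1/2}}.
\]
\end{theorem}
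\begin{proof}
Since $e^{c^{\top}\partial}$ is a translation, we may assume $c=0$ and $S(0)=0$. Take $S$ real and $C$ small and positive definite. Completing the square shows that the right side is the mean of $e^{S(t)}$ for a centred Gaussian vector of covariance $C$. The left side is the expansion of this mean in Gaussian moments. In each degree in $C$ the resulting identity is polynomial in $B,C,v$, so it holds in general.
\end{proof}

Let $\h=\C^d$ with the standard bilinear form $h\cdot h'$, and write $h^2=h\cdot h$. Given $h_1,\ldots,h_m\in\h$, a matrix valued bidifferential $\omega$ and an $\h$-valued 1-form $\nu$, put
\[
\Sym_m(\omega,\nu):=\sum\ \prod_{(r)}h_r\cdot\nu(y_r)\prod_{(rr')}h_r\cdot\omega(y_r,y_{r'})h_{r'}.
\]
The sum is over involutions of $\{1,\ldots,m\}$, with fixed points $(r)$ and transpositions $(rr')$, $r<r'$. Equivalently, $\Sym_m(\omega,\nu)$ is the coefficient of $s_1\cdots s_m$ in
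\begin{equation}\label{eq:sym}
\exp\Big(\sum_r s_r\,h_r\cdot\nu(y_r)+\sum_{r<r'}s_rs_{r'}\,h_r\cdot\omega(y_r,y_{r'})h_{r'}\Big).
\end{equation}

\section{Twisted Differentials on a Sewn Sphere}
\subsection{Marked Schottky surfaces}
The indices $a,b$ run over $1,\ldots,g$. As in \cite{T2}, let $\Cg$ be the set of parameters $(w_{\pm a},\rho_a)$, $\rho_a\ne0$, for which the $2g$ closed discs $|z-w_{\pm a}|\le|\rho_a|^{1/2}$ are disjoint. The surface $\Sg$ is obtained from the sphere by removing their interiors and gluing the boundary circles $\mathcal C_{\pm a}$ by $\gamma_az=w_{-a}+\rho_a/(z-w_a)$. Define $\epsilon_a,\chi_a$ and $0<|q_a|<1$ by
\[
\epsilon_a=w_{-a}-w_a,\qquad \chi_a=-\frac{\rho_a}{\epsilon_a^2}=\frac{q_a}{(1+q_a)^2}.
\]
The fixed points of $\gamma_a$ are $W_a=w_a+q_a\epsilon_a/(1+q_a)$ and $W_{-a}=w_a+\epsilon_a/(1+q_a)$. The coordinate $X_a(z)=(z-W_a)/(z-W_{-a})$ satisfies $X_a(\gamma_az)=q_a^{-1}X_a(z)$.

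Let $\mathfrak X$ be the space of $(\bm w,\bm\rho)\in\Cg$ together with distinct points $y_1,\ldots,y_m$, $z_1,\ldots,z_n$ of $\C$ outside the discs. Let $\Xt$ be the cover obtained by choosing each $\log\rho_a$ and lifting $(\bm w,\bm y,\bm z)$ to the universal cover of the configuration space. Since the $|\rho_a|$ can always be decreased, $\Xt$ is connected and simply connected.

\begin{lemma}\label{lem:cont}
Let $\Phi$ be holomorphic on $\Xt$. Suppose that $\Phi$ is a convergent power series in the $\rho_a^{1/N}$ for small $\bm\rho$ and for $(\bm w,\bm y,\bm z)$ in some non-empty open set. Then this series, with its coefficients continued analytically, converges to $\Phi$ absolutely and locally uniformly on $\Xt$.
\end{lemma}
\begin{proof}
By the identity theorem, $\Phi$ is invariant under $\log\rho_a\mapsto\log\rho_a+\tpi N$. For fixed $(\bm w,\bm y,\bm z)$ it is therefore holomorphic on a connected Reinhardt domain in the $\rho_a^{1/N}$, where it is the sum of its Laurent series. The Laurent coefficients are holomorphic in $(\bm w,\bm y,\bm z)$. Those with a negative exponent vanish on an open set and hence everywhere.
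\end{proof}

A \emph{marking} is a choice of logarithms $\ell_a=\log q_a$ and of disjoint closed Jordan domains $\Delta_a\subset\C$ avoiding the points $y_r,z_j$, where $\Delta_a$ contains both circles $\mathcal C_{\pm a}$ in its interior. We take $\delta_a=\partial\Delta_a$ smooth and anticlockwise. For small $\epsilon_a$ we use the \emph{standard marking}, in which $\Delta_a$ is a round disc centred at $w_a$. A marking can be carried along any path in $\mathfrak X$ by an isotopy of the plane.

The curves $\delta_a$ cut $\Sg$ into a planar region $\cU\ni\infty$ and handles $\cH_a$. Outside $\Delta_a$ let $u_a=\log X_a$ with $u_a(\infty)=0$. By continuation, $u_a$ identifies $\cH_a$ with the torus $\C/(\tpi\Z+\ell_a\Z)$ minus a disc about $0$. Choose $p_a\in\delta_a$, and write $p_a$ also for $u_a(p_a)$. Let $\cA_a$ be a path in $\Delta_a$, outside the two discs, that goes from $p_a$ to $\mathcal C_{-a}$, once clockwise round it, and back the same way. In the $u_a$-plane it runs from $p_a$ to $p_a+\tpi$. Let $\cB_a$ be a path in $\cH_a$ that lifts to a path from $p_a-\ell_a$ to $p_a$. These paths give a canonical homology basis, whose period matrix we denote by $\Omega$.

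\subsection{Twisted forms on one handle}
For each $a$ fix commuting real orthogonal $d\times d$ matrices $\sigma_a,\tau_a$ with $\sigma_a^N=1$. We omit the index $a$ when only one handle is involved. A \emph{twisted form} on $\Sg$ is an $\h$-valued meromorphic 1-form $\psi$ on $\cU$ that continues to the lift of each handle in the $u$-plane and satisfies there
\[
\psi(u+\tpi)=\sigma\psi(u),\qquad \psi(u+\ell)=\tau\psi(u).
\]
It is thus a 1-form with values in a flat orthogonal bundle. For $n\in\frac1N\Z$ let $P_n$ be the spectral projection of $\sigma$ for the eigenvalue $e^{-\tpi n}$, so that $P_n^{\top}=P_{-n}$. We call $\psi$ \emph{normalized} if $\oint_\delta\psi=0$ and $P_0\int_{\cA}\psi=0$ on every handle.

The \emph{momentum} of a handle is a pair $\alpha\in P_0\h$, $\xi\in(1-P_0)\h$. Its \emph{charge} is
\begin{equation}\label{eq:lambda}
\lambda:=(1-\sigma^{-1})\xi+(\tau-1)\alpha .
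\end{equation}
Giving $(\alpha,\xi)$ is the same as giving $(\alpha,\lambda)$ with $P_0\lambda=(\tau-1)\alpha$. We fix momenta $(\alpha^a,\xi^a)$ and vectors $\beta^1,\ldots,\beta^n\in\h$ with
\begin{equation}\label{eq:neutral}
\sum_a\lambda^a+\sum_j\beta^j=0 .
\end{equation}
To keep track of branches, let $\cR$ be the countable additive group generated by all inner products among the $\lambda^a,\beta^j$, and by $\alpha^a\cdot\gamma\lambda^a$ and $2\xi^a\cdot\gamma\lambda^a$ for $\gamma\in\langle\sigma_a,\tau_a\rangle$. We write $\equiv$ for equality modulo $\im\pi\cR$.

With $q^n=e^{n\ell}$ and $n\in\frac1N\Z$, define the matrix valued function
\[
G(u):=-\sum_{n\neq0}\frac{P_n\,e^{-nu}}{n(1-\tau q^n)},\qquad 0<\re u<-\re\ell .
\]
Define $D_\sigma$ by $\sum_{n>0}P_ne^{-nu}/n=-\log u+D_\sigma+O(u)$. Thus $D_1=0$ and $D_{-1}=\log4$.

\begin{lemma}\label{lem:G}
\textup{(i)} $G(u)-\log u$ is holomorphic in $(u,q^{1/N})$ near $u=0$, including at $q=0$. Its value $G_0$ at $u=0$ satisfies
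\[
\lambda\cdot G_0\lambda=-\lambda\cdot D_\sigma\lambda-2\sum_{n>0}\frac1n\,\lambda\cdot\frac{\tau q^nP_n}{1-\tau q^n}\lambda .
\]
\textup{(ii)} $G'$ is meromorphic on $\C$, with simple poles on $\tpi\Z+\ell\Z$, and
\[
G'(u+\tpi)=\sigma G'(u),\quad G'(u)=\tau G'(u-\ell)-P_0,\quad G'(-u)^{\top}=-G'(u)-P_0 .
\]
\textup{(iii)} $P_0(G(u)-\tau G(u-\ell))=(\im\pi-u)P_0$ near the open segment from $0$ to $\tpi$.
\end{lemma}
\begin{proof}
We have $G(u)=-\sum_{n>0}P_ne^{-nu}/n+G_1(u)$, where
\[
G_1(u)=-\sum_{n>0}\frac1n\left(\frac{\tau q^nP_n}{1-\tau q^n}e^{-nu}+\frac{\tau^{-1}q^nP_{-n}}{1-\tau^{-1}q^n}e^{nu}\right)=G_1(-u)^{\top}
\]
converges for $|\re u|<-\re\ell$. The geometric series $\Sigma_\pm(u)=\sum_{\pm n>0}P_ne^{-nu}$ sum to rational functions of $e^{u/N}$ with
\[
\Sigma_++P_0+\Sigma_-=0,\qquad \Sigma_+(-u)^{\top}=\Sigma_-(u),\qquad \Sigma_+(u)=u^{-1}+O(1).
\]
As $G'=\Sigma_++G_1'$, this gives (i) and the first and third identities of (ii). For $\re\ell<\re u<0$, comparing terms gives $\tau G(u-\ell)=G_1(u)+\sum_{n<0}P_ne^{-nu}/n$. Differentiating gives the second identity of (ii), which continues $G'$ to $\C$. Multiplying by $P_0$ instead shows that the left side of (iii) is $P_0\left(\log(1-e^{-u})-\log(1-e^u)\right)$.
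\end{proof}

Let $\omega^{(0)}(x,y)=I\,dx\,dy/(x-y)^2$ and define the genus one forms
\[
\omega^{(1)}(x,y):=-G''(u(x)-u(y))\,du(x)\,du(y),\qquad \nu^{(1)}:=(\alpha-G'(u)\lambda)\,du .
\]
The difference $\omega^{(1)}-\omega^{(0)}$ is holomorphic for $x,y$ on or outside $\delta$, including $\infty$. Let $f_a$ be the primitive of $\nu_a^{(1)}$ outside $\Delta_a$ with $f_a(x)=\lambda^a\log(x-w_a)+O(1/x)$. For an $\h$-valued function $\phi$ on $\delta_a$ and a twisted form $\psi$ on $\cH_a$, put
\begin{align*}
K_a\phi(x)&:=\frac1{\tpi}\oint_{\delta_a}\Big(\int_\infty^x\big(\omega_a^{(1)}-\omega^{(0)}\big)(\cdot,y)\Big)\phi(y),\\
\cP_a(\psi)&:=\xi^a\cdot\int_{\cA_a}\psi+\alpha^a\cdot\int_{\cB_a}\psi,\\
Q_a&:=(\alpha^a)^2\ell_a+(\lambda^a)^2\log(W_{-a}-W_a)+\lambda^a\cdot G_{a,0}\lambda^a .
\end{align*}
Here $G_{a,0}$ is $G_0$ for the $a$th handle. The function $K_a\phi$ is holomorphic on and outside $\delta_a$, vanishes at $\infty$, and is zero when $\phi$ is constant.

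\begin{lemma}\label{lem:handle}
\textup{(i)} $\nu^{(1)}$ is a holomorphic twisted form on $\cH$ with $\oint_\delta\nu^{(1)}=\tpi\lambda$ and $P_0\int_{\cA}\nu^{(1)}=\tpi\alpha$. Moreover $\lambda\cdot f_a(p)+\cP(\nu^{(1)})\equiv Q_a$.

\textup{(ii)} If $\phi$ is holomorphic near $\Delta$, then $d(\phi+K_a\phi)$ continues from $\delta$ to a normalized holomorphic twisted form $\psi$ on $\cH$, and
\[
\lambda\cdot(\phi+K_a\phi)(p)+\cP(\psi)=\frac1{\tpi}\oint_\delta\phi\cdot\nu^{(1)} .
\]
\end{lemma}
\begin{proof}
Suppose that $f$ is continued along $\cA$ and $\cB$ from $p$, and that $f(p+\tpi)-\sigma f(p)\in P_0\h$. Orthogonality of $\sigma,\tau$ and \eqref{eq:lambda} give
\begin{equation}\label{eq:per}
\lambda\cdot f(p)+\cP(df)=\tau\alpha\cdot\big(f(p)-\tau f(p-\ell)\big).
\end{equation}

(i) The form is twisted by Lemma~\ref{lem:G}(ii), since $P_0\lambda=(\tau-1)\alpha$. Its residue at $z=\infty$ is $-\lambda$, which gives the first period. The form $P_0\nu^{(1)}$ is single valued in $X\in\C^\times\setminus q^{\Z}$, where $\cA$ is homologous to the circle $|X|=|q|^{-1/2}$. Integrating termwise gives the second period.

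Now take $f=\alpha u-G(u)\lambda$. By \eqref{eq:lambda}, the left side of \eqref{eq:per} is unchanged when $p$ and the paths move continuously. The residues of $df$ are $-\gamma\lambda$ with $\gamma\in\langle\sigma,\tau\rangle$, so any other change of paths or branch alters it by an element of $\im\pi\cR$. We may therefore assume that $\cA$ is a vertical segment in the strip where $G$ is defined, and that Lemma~\ref{lem:G}(iii) holds at $p$. Then \eqref{eq:per} applies, and its right side is $\alpha^2\ell-\im\pi\,\tau\alpha\cdot\lambda\equiv\alpha^2\ell$. Finally, $u\sim(W_{-a}-W_a)/x$ at infinity, so $f_a=f+\lambda\log(W_{-a}-W_a)+G_0\lambda$.

(ii) Move the contour slightly outside $\Delta$ and put
\[
f(u)=-\frac1{\tpi}\oint G'(u-u(y))\,\phi(y)\,du(y).
\]
This is holomorphic on the lift of $\cH$ and is also defined at $u=0$. For $x\in\delta$, Cauchy's formula gives $(\phi+K_a\phi)(x)=f(u(x))-f(0)$. By Lemma~\ref{lem:G}(ii),
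\[
f(u+\tpi)=\sigma f(u),\qquad f(u)-\tau f(u-\ell)=\frac1{\tpi}\oint P_0\phi\,du .
\]
Hence $\psi=df$ is twisted and normalized. By \eqref{eq:per}, the quantity to be computed is
\[
-\lambda\cdot f(0)+\frac1{\tpi}\oint\tau\alpha\cdot\phi\,du=\frac1{\tpi}\oint\big(G'(-u)^{\top}\lambda+\tau\alpha\big)\cdot\phi\,du ,
\]
and $G'(-u)^{\top}\lambda+\tau\alpha=\alpha-G'(u)\lambda$.
\end{proof}

\subsection{Twisted sewing formulas}
\begin{lemma}\label{lem:unique}
A normalized holomorphic twisted form $\psi$ on $\Sg$ is zero.
\end{lemma}
\begin{proof}
The periods round the $\delta_a$ vanish, so $\psi=df_0$ on $\cU$ and $\psi=df$ on the lift of a given handle. Both $c_1=f(u+\tpi)-\sigma f(u)$ and $c_2=f(u+\ell)-\tau f(u)$ are constant. Since $P_0c_1=P_0\int_{\cA}\psi=0$, we can add a constant to $f$ so that $c_1=0$. Computing $f(u+\tpi+\ell)$ in two ways then gives $\sigma c_2=c_2$.

Apply Stokes' theorem to $f\cdot\overline\psi$ on a period cell of the handle. The sides related by $u\mapsto u+\tpi$ cancel. The other two contribute $\pm\tau^{-1}c_2\cdot\int_u^{u+\tpi}\overline\psi$, which is zero because the integral lies in $(1-P_0)\h$. So the integral of $\sum_k\psi_k\wedge\overline{\psi_k}$ over the handle is $\oint_\delta f\cdot\overline\psi$. This equals $\oint_\delta f_0\cdot\overline\psi$, since $f-f_0$ is constant on $\delta$. These terms cancel the integral over $\cU$. Hence $\psi$ has zero $L^2$ norm.
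\end{proof}

We use three kinds of \emph{source}, all labelled by a common index $i$. They are the handles, with potentials $f_a$, and the points $z_j$ and $y_r$, with potentials
\[
f_j(x)=\beta^j\log(x-z_j),\qquad f_r(x)=-\frac{s_rh_r}{x-y_r}\quad(s_r\in\C).
\]
For a point source let $\delta_i$ be a small circle about the point. Put $\cJ_i(\phi)=\frac1{\tpi}\oint_{\delta_i}\phi\cdot df_i$. For $i\ne i'$ we have
\begin{equation}\label{eq:JJ}
\cJ_i(f_{i'})=\frac1{(\tpi)^2}\oint_{\delta_i}\oint_{\delta_{i'}}\log(x-y)\,df_i(x)\cdot df_{i'}(y)\equiv\cJ_{i'}(f_i).
\end{equation}
Define an operator $K$ on continuous $\h$-valued functions $\phi=(\phi_a)$ on $\bigcup_a\delta_a$ by
\[
(K\phi)_a:=\sum_{b\ne a}K_b\phi_b .
\]
Its kernel is continuous. By Fredholm theory \cite[Ch.~24]{La}, $\det(I-K)$ exists and depends holomorphically on the kernel, and if $I-K$ is injective then $I-K$ is invertible and $\det(I-K)\ne0$.

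\begin{proposition}\label{prop:sew}
For every marking, $\det(I-K)\neq0$ and the following forms exist and are unique:
\begin{enumerate}
\item[(i)] for $y\in\cU$, a matrix $\omega(x,y)$ whose columns are normalized twisted forms in $x$ and whose only singularity is that of $\omega^{(0)}(x,y)$;
\item[(ii)] a twisted form $\nu$ whose only singularities are simple poles of residue $\beta^j$ at $z_j$, with $\oint_{\delta_a}\nu=\tpi\lambda^a$ and $P_0\int_{\cA_a}\nu=\tpi\alpha^a$.
\end{enumerate}
Let $\phi^0_a=\sum_{i\ne a}f_i$, $\phi=(I-K)^{-1}\phi^0$ and $F=\sum_if_i+\sum_aK_a\phi_a$. Then
\begin{equation}\label{eq:dF}
dF=\nu+\sum_rs_r\,\omega(\cdot,y_r)h_r/dy_r .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $\phi=K\phi$. Then $\phi_a$ extends holomorphically over $\Delta_a$, and $\sum_bK_b\phi_b=\phi_a+K_a\phi_a$ near $\delta_a$. By Lemmas~\ref{lem:handle}(ii) and~\ref{lem:unique}, $\sum_bK_b\phi_b$ is constant. It vanishes at $\infty$, so it is zero. Thus $\phi_a$ and $-K_a\phi_a$ join to an entire function vanishing at $\infty$, and $\phi_a=0$. Hence $I-K$ is injective.

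For $\phi=(I-K)^{-1}\phi^0$, each $\phi_a$ is again holomorphic near $\Delta_a$, and $F=f_a+\phi_a+K_a\phi_a$ near $\delta_a$. By Lemma~\ref{lem:handle}, $dF$ is a twisted form with the periods listed in (ii). It is regular at $\infty$ by \eqref{eq:neutral}. Taking all $s_r=0$ gives $\nu$. Taking all momenta and all $\beta^j$ zero gives $\omega$. Uniqueness and \eqref{eq:dF} follow from Lemma~\ref{lem:unique}.
\end{proof}

With paths in $\cU$ from a base point $z_0$, define the \emph{regularized period}
\begin{equation}\label{eq:Q}
Q:=\sum_a\Big(\lambda^a\cdot\int_{z_0}^{p_a}\nu+\cP_a(\nu)\Big)
+\sum_j\beta^j\cdot\lim_{x\to z_j}\Big(\int_{z_0}^x\nu-\beta^j\log(x-z_j)\Big).
\end{equation}
For any source put $\phi_i=\sum_{i'\ne i}f_{i'}+\sum_{a\ne i}K_a\phi_a$. This agrees with $\phi_a$ when $i=a$.

\begin{proposition}\label{prop:Q}
When all $s_r=0$ we have $Q\equiv\sum_aQ_a+\sum_i\cJ_i(\phi_i)$. Furthermore $\det(I-K)$, $\omega$, $\nu$ and $Q$ continue holomorphically to $\Xt$.
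\end{proposition}
\begin{proof}
Substitute $\nu=dF$ in \eqref{eq:Q}. The terms in $F(z_0)$ cancel by \eqref{eq:neutral}. The $j$th term is $\beta^j\cdot\phi_j(z_j)=\cJ_j(\phi_j)$. Adding the two parts of Lemma~\ref{lem:handle} shows that the $a$th term is $\equiv Q_a+\cJ_a(\phi_a)$.

For fixed contours, the kernel of $K$ and the $f_i$ are holomorphic in the parameters, and hence so are the four listed objects. A small deformation of the contours does not change $\omega$ or $\nu$, by uniqueness, and so does not change $Q$. By Cauchy's theorem it does not change the traces $\Tr K^k$, which determine $\det(I-K)$. We can therefore continue along any path in $\mathfrak X$ by carrying the marking along, and $\Xt$ is simply connected.
\end{proof}

\section{The Twisted Heisenberg Generalized VOA on $\Sg$}
\subsection{Twisted modules and genus one traces}
Let $M$ be the Heisenberg VOA of $\h$, and let $M_\mu=M\otimes e^\mu$ for $\mu\in\h$. The intertwiners $\cY$ make $\bigoplus_\mu M_\mu$ a generalized VOA \cite{TZ}. We use the trivial cocycle, since another choice only multiplies each correlation function by a constant. Genus zero correlation functions are written $Z^{(0)}(v_1,x_1;v_2,x_2;\ldots)$.

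We recall the twisted construction \cite{Le,FLM,BK}. Write the modes as $h(n)=h\cdot J_n$, where $J_n=P_nJ_n$ is a column of operators, $n\in\frac1N\Z$, and
\[
[J_n,h\cdot J_{n'}]=n\,\delta_{n+n',0}\,P_nh .
\]
For $\alpha\in P_0\h$ let $M^\sigma_\alpha$ be the Fock space on which $J_0=\alpha$. Its lowest weight is $\kappa_\sigma+\half\alpha^2$, where $\kappa_\sigma=\frac14\sum_{0<n<1}n(1-n)\Tr P_n$. The twisted operators are $Y_\sigma(h,X)=\sum_nh(n)X^{-n-1}$ and
\[
\cY_\sigma(e^\mu,1)=e^{-\half\mu\cdot D_\sigma\mu}\exp\Big(\sum_{n>0}\frac{\mu(-n)}n\Big)\exp\Big(-\sum_{n>0}\frac{\mu(n)}n\Big)e^{P_0\mu},
\]
where $e^{P_0\mu}$ shifts $\alpha$ by $P_0\mu$. For $\sigma=-1$ the prefactor is the factor $2^{-\mu^2}$ of \cite{FLM}. Associativity determines $\cY_\sigma$ on the rest of $M_\mu$: a matrix element of $\cY_\sigma(Y(h_1,t_1)\cdots Y(h_m,t_m)e^\mu,1)$ is the expansion at $X_r=1+t_r$ of the same matrix element of $\prod_rY_\sigma(h_r,X_r)\,\cY_\sigma(e^\mu,1)$.

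Let $\hat\tau:M^\sigma_\alpha\to M^\sigma_{\tau\alpha}$ send ground state to ground state, with $\hat\tau\,h(n)=(\tau h)(n)\,\hat\tau$. For an operator $O$ that shifts $\tau\alpha$ to $\alpha$, write $\langle O\rangle=\Tr_{M^\sigma_\alpha}(O\hat\tau q^{L(0)})$. The operator $\cY_\sigma(e^{-\lambda},1)$ has this property exactly when $P_0\lambda=(\tau-1)\alpha$. Thus \eqref{eq:lambda} lists all charges that can contribute to a trace. Put
\[
Z^{(1)}:=q^{\kappa_\sigma}\prod_{n>0}\det\big(1-\tau q^n\,\big|\,P_n\h\big)^{-1}.
\]

\begin{proposition}\label{prop:g1}
For $X_r=X(y_r)$ we have, after analytic continuation,
\[
\Big\langle\prod_{r=1}^mY_\sigma(h_r,X_r)\,dX_r\;\cY_\sigma(e^{-\lambda},1)\Big\rangle
=Z^{(1)}e^{\half(\alpha^2\ell+\lambda\cdot G_0\lambda)}\Sym_m(\omega^{(1)},\nu^{(1)}).
\]
\end{proposition}
\begin{proof}
This is the usual trace recursion \cite{Zh,DLM}. We have $\hat\tau q^{L(0)}J_n=\tau^{-1}q^{-n}J_n\hat\tau q^{L(0)}$. For $n\ne0$, cyclicity of the trace therefore gives
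\begin{equation}\label{eq:rec}
\langle OJ_n\rangle=\tau q^n\langle J_nO\rangle,\qquad \langle J_nO\rangle=(1-\tau q^n)^{-1}\langle[J_n,O]\rangle .
\end{equation}
Apply this to the modes of $Y_\sigma(h_1,X_1)$, using $J_0=\alpha$ and $[J_n,\cY_\sigma(e^{-\lambda},1)]=-P_n\lambda\,\cY_\sigma(e^{-\lambda},1)$. The first field is either replaced by $h_1\cdot\nu^{(1)}(y_1)$, or removed together with the $r$th field with a factor $h_1\cdot\omega^{(1)}(y_1,y_r)h_r$. This is the recursion for $\Sym_m$, so only the case $m=0$ remains.

In that case multiply the exponent of the annihilation factor in $\cY_\sigma(e^{-\lambda},1)$ by $s$, and call the trace $T(s)$. Then $T(0)=e^{-\half\lambda\cdot D_\sigma\lambda}q^{\alpha^2/2}Z^{(1)}$, and \eqref{eq:rec} gives
\[
T'(s)=-T(s)\sum_{n>0}\frac1n\,\lambda\cdot\frac{\tau q^nP_n}{1-\tau q^n}\lambda .
\]
Lemma~\ref{lem:G}(i) now gives the stated value of $T(1)$.
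\end{proof}

\subsection{Handle vectors}
For a self-dual VOA $V$ of CFT type, the genus $g$ partition function of \cite{T2,TW} is
\begin{equation}\label{eq:ZV}
Z_V^{(g)}=\sum_{b_1,\ldots,b_g}\prod_a\rho_a^{\wt(b_a)}\;Z^{(0)}(\overline b_1,w_{-1};b_1,w_1;\ldots;\overline b_g,w_{-g};b_g,w_g).
\end{equation}
Here $b_a$ runs over a homogeneous basis and $\overline b_a$ over the dual basis for the normalized invariant form $\langle\ ,\ \rangle$. Correlation functions, and modules on the handles, are treated in the same way. Expanding each term in the $\epsilon_a$ by associativity gives
\begin{equation}\label{eq:ZH}
Z_V^{(g)}=Z^{(0)}(H_1,w_1;\ldots;H_g,w_g),\qquad H_a=\sum_b\rho_a^{\wt(b)}\,Y(\overline b,\epsilon_a)b .
\end{equation}
By Lemma~\ref{lem:trace} of the Appendix, $\langle v,H_a\rangle=\Tr_V\big(Y(R_av,1)q_a^{L(0)}\big)$, where
\begin{equation}\label{eq:R}
R_a:=(W_{-a}-W_a)^{L(0)}e^{(W_{-a}-w_a)L(1)}.
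\end{equation}

The trace makes sense for twisted modules too. Pair $M_{-\lambda}$ with $M_\lambda$ by $\langle e^{-\lambda},e^\lambda\rangle=1$ and $h(k)^\dagger=-h(-k)$. We define the \emph{handle vector} $H_a=H(\sigma,\tau;\alpha,\lambda)$ in the graded completion of $M_\lambda$ by
\begin{equation}\label{eq:H}
\langle v,H_a\rangle:=\Tr_{M^\sigma_\alpha}\big(\cY_\sigma(R_av,1)\,\hat\tau\,q^{L(0)}\big),\qquad v\in M_{-\lambda}.
\end{equation}
Define matrices $C_a(k,l)=C_a(l,k)^{\top}$ and vectors $c_a(k)$, for integers $k,l\ge1$, by the expansions at infinity
\begin{align*}
\omega_a^{(1)}-\omega^{(0)}&=\sum_{k,l}\frac{C_a(k,l)\,dx\,dy}{(x-w_a)^{k+1}(y-w_a)^{l+1}},\\
\nu_a^{(1)}&=\frac{\lambda^a\,dx}{x-w_a}+\sum_k\frac{c_a(k)\,dx}{(x-w_a)^{k+1}} .
\end{align*}
For fixed $q_a$ they are proportional to $\epsilon_a^{k+l}$ and $\epsilon_a^k$ respectively.

\begin{proposition}\label{prop:H}
In terms of the untwisted modes $J_{-k}$,
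\[
H_a=Z_a^{(1)}e^{Q_a/2}\exp\Big(\half\sum_{k,l}\frac{J_{-k}}k\cdot C_a(k,l)\frac{J_{-l}}l+\sum_kc_a(k)\cdot\frac{J_{-k}}k\Big)e^{\lambda^a}.
\]
\end{proposition}
\begin{proof}
It suffices to pair both sides with $v=\prod_rY(h_r,t_r)\,dt_r\;e^{-\lambda}$, whose coefficients span $M_{-\lambda}$. Put $y_r=w_a+1/t_r$, so that
\[
X_r-1=\frac{(W_{-a}-W_a)t_r}{1-(W_{-a}-w_a)t_r}.
\]
The conjugation formulas \eqref{eq:conj} give $R_aY(h_r,t_r)R_a^{-1}dt_r=Y(h_r,X_r-1)\,dX_r$. Also $R_ae^{-\lambda}=(W_{-a}-W_a)^{\lambda^2/2}e^{-\lambda}$. By Proposition~\ref{prop:g1},
\[
\langle v,H_a\rangle=Z_a^{(1)}e^{Q_a/2}\Sym_m(\omega_a^{(1)},\nu_a^{(1)}).
\]
The adjoint of $Y(h_r,t_r)\,dt_r$ is $Y(h_r,y_r-w_a)\,dy_r$, and for $k>0$ the mode $J_k$ differentiates with respect to $J_{-k}/k$. Wick's theorem therefore gives the same value for the pairing of $v$ with the stated exponential. The commutators contribute $\omega^{(0)}$, the quadratic term contributes $\omega_a^{(1)}-\omega^{(0)}$, and the linear term and $J_0$ contribute $\nu_a^{(1)}$.
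\end{proof}

\subsection{Genus $g$ correlation functions}
With $h_r$ inserted at $y_r$ and $e^{\beta^j}$ at $z_j$, define
\[
\cF:=Z^{(0)}(\ldots;h_r,y_r;\ldots;e^{\beta^j},z_j;\ldots;H_a,w_a;\ldots)\prod_rdy_r\prod_jdz_j^{(\beta^j)^2/2}.
\]
This vanishes unless \eqref{eq:neutral} holds. It is $\prod_a\epsilon_a^{(\lambda^a)^2/2}\chi_a^{\kappa_a}$ times a formal power series in the $\epsilon_a$ and $\chi_a^{1/N}$, where $\kappa_a=\kappa_{\sigma_a}+\half(\alpha^a)^2$. As in \cite{T2}, expanding the $y_r$ about the $z_j$ produces the correlation functions of arbitrary vectors of the modules $M_{\beta^j}$. Put
\[
Z_{\bm\sigma,\bm\tau}:=\det(I-K)^{-1/2}\prod_aZ_a^{(1)},
\]
with the square root that tends to $1$ as $\bm\epsilon\to0$.

\begin{theorem}\label{thm:main}
For $a=1,\ldots,g$ let $\sigma_a,\tau_a\in O(d)$ commute, with $\sigma_a^N=1$, and let the momenta satisfy \eqref{eq:neutral}. Let $\omega,\nu$ be the twisted differentials of Proposition~\ref{prop:sew} and $Q$ the regularized period \eqref{eq:Q}.

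\textup{(i)} The series $\cF$ converges for small $\bm\epsilon,\bm\chi$, and
\begin{equation}\label{eq:main}
\cF=\zeta\,Z_{\bm\sigma,\bm\tau}\,e^{Q/2}\,\Sym_m(\omega,\nu)\prod_jdz_j^{(\beta^j)^2/2}.
\end{equation}
The constant $\zeta\in\exp(\half\im\pi\cR)$ records the choice of paths and branches. It is determined by
\[
\lim_{\bm\epsilon\to0}\zeta\,e^{(Q-\sum_aQ_a)/2}=Z^{(0)}(\ldots;e^{\beta^j},z_j;\ldots;e^{\lambda^a},w_a;\ldots).
\]

\textup{(ii)} The right side of \eqref{eq:main} is holomorphic on $\Xt$, and $Z_{\bm\sigma,\bm\tau}$ has no zeros there. The expansion of $\prod_a\rho_a^{-\kappa_a}\cF$ in powers of the $\rho_a^{1/N}$ converges absolutely and locally uniformly on $\Xt$, and \eqref{eq:main} holds throughout.
\end{theorem}
\begin{proof}
Use the standard marking. Consider vectors $\exp\big(\sum_kt_i(k)\cdot J_{-k}/k\big)e^{\mu_i}$ of total charge zero, inserted at points $x_i$. Their vertex operators are normally ordered exponentials of linear expressions in the modes. By Wick's theorem their genus zero correlation function is $\exp\sum_{i<i'}\cJ_i(f_{i'})$, formed with the potentials
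\[
f_i(x)=\mu_i\log(x-x_i)-\sum_k\frac{t_i(k)}{k(x-x_i)^k}.
\]
Take $e^{s_rh_r(-1)}e^0$ at $y_r$, take $e^{\beta^j}$ at $z_j$, and at $w_a$ take the general vector of this kind with charge $\lambda^a$. The exponent is then a quadratic polynomial $S(t)$ in the variables $t_a(k)$. Its Hessian has blocks $B_{aa}=0$ and
\[
B_{ab}(k,l)=\frac{I}{k!\,l!}\,\partial_{w_a}^k\partial_{w_b}^l\log(w_a-w_b),\qquad a\ne b .
\]
At $t=c$ the potentials are those of Section~3.3. Hence $v=\nabla S(c)$ is the vector of Taylor coefficients of positive order of the $\phi^0_a$ at $w_a$.

Put $C=\bigoplus_aC_a$. To any fixed order in $\bm\epsilon$, only finitely many of the variables occur. By Proposition~\ref{prop:H} and Theorem~\ref{thm:gauss}, $\cF$ is, apart from its differentials, the coefficient of $s_1\cdots s_m$ in
\begin{equation}\label{eq:mid}
\frac{\prod_aZ_a^{(1)}e^{Q_a/2}}{\det(I-BC)^{1/2}}\,e^{\cE},\qquad
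\cE=\sum_{i<i'}\cJ_i(f_{i'})+\half v^{\top}C(I-BC)^{-1}v .
\end{equation}

If $\phi=\sum_l\phi(l)(x-w_a)^l$ is holomorphic near $\Delta_a$, then
\begin{equation}\label{eq:KC}
K_a\phi(x)=-\sum_{k,l\ge1}\frac{C_a(k,l)\phi(l)}{k(x-w_a)^k}.
\end{equation}
Expanding about $w_b$ shows that $K$ acts on Taylor coefficients of positive order by the matrix $BC$. As $K$ kills constants, termwise integration gives $\Tr K^k=\Tr(BC)^k$. By Lemma~\ref{lem:G}(i), the kernel of $K_a$ and the function $f_a-\lambda^a\log(x-w_a)$ are holomorphic in $(\epsilon_a,\chi_a^{1/N})$ near the origin, and both vanish at $\epsilon_a=0$. Thus $\|K\|<1$ near the origin. It follows that $\det(I-BC)$ is the convergent Taylor series of $\det(I-K)$, and that $(I-BC)^{-1}v$ gives the Taylor coefficients of the $\phi_a$ of Proposition~\ref{prop:sew}.

Write $v=\sum_iv^i$, where $v^i$ is the contribution of $f_i$. By \eqref{eq:JJ} and \eqref{eq:KC},
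\begin{equation}\label{eq:vi}
(v^i)^{\top}C(I-BC)^{-1}v=\sum_{a\ne i}\cJ_i(K_a\phi_a).
\end{equation}
In particular $\cE$ is holomorphic in $(\bm\epsilon,\bm\chi^{1/N})$ near the origin, so $\cF$ converges. Now put $\bm s=0$ and sum \eqref{eq:vi} over $i$. With \eqref{eq:JJ} and Proposition~\ref{prop:Q} this gives
\[
2\cE\big|_{\bm s=0}\equiv\sum_i\cJ_i(\phi_i)\equiv Q-\sum_aQ_a .
\]
The difference of the two ends is continuous and lies in the countable set $\im\pi\cR$, so it is constant. This gives the factor $\zeta e^{Q/2}$. The stated limit is the value of $e^{\cE}$ at $\bm s=0$, $\bm\epsilon=0$.

The matrix $C(I-BC)^{-1}$ is symmetric. So by \eqref{eq:vi}, the coefficient of the first power of $s_r$ in $\cE$ is $h_r\cdot F'(y_r)$, with $F$ evaluated at $s_r=0$. Terms in $s_r^2$ do not affect the coefficient of $s_1\cdots s_m$. By \eqref{eq:dF} and \eqref{eq:sym}, that coefficient supplies the factor $\Sym_m(\omega,\nu)$. This proves (i).

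Part (ii) follows from (i), Propositions~\ref{prop:sew} and~\ref{prop:Q}, and Lemma~\ref{lem:cont}.
\end{proof}

\begin{remark}\label{rem:untw}
Let all $\sigma_a=\tau_a=1$. Then $\xi^a=\lambda^a=0$, and by Lemma~\ref{lem:trace} $\cF$ is the function computed in \cite{T2}. Let $\nu_a$ be the holomorphic forms with $\int_{\cA_b}\nu_a=\tpi\delta_{ab}$ and let $E$ be the prime form. Then $\nu=\sum_a\alpha^a\nu_a+\sum_j\beta^jd_x\log E(x,z_j)$, and the Riemann bilinear relations give
\[
\zeta e^{Q/2}\prod_jdz_j^{(\beta^j)^2/2}=\prod_{j<j'}E(z_j,z_{j'})^{\beta^j\cdot\beta^{j'}}
\exp\Big(\im\pi\sum_{a,b}\Omega_{ab}\,\alpha^a\cdot\alpha^b+\sum_{a,j}\alpha^a\cdot\beta^j\int_{z_0}^{z_j}\nu_a\Big).
\]
Also $Z_{\bm1,\bm1}=Z_M^{(g)}=\det(I-A)^{-d/2}$, where $A$ is the moment matrix of \cite[Proposition~4.1]{T2}. Thus \eqref{eq:main} reduces to \cite[Theorem~5.4]{T2}.
\end{remark}

\section{Lattice Orbifolds and the Moonshine Module on $\Sg$}
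\subsection{Prym period matrices}
Let $L\subset\mathbb R^d$ be an even unimodular lattice, so that $8\mid d$. Its Siegel theta series
\[
\Theta_L(\Pi)=\sum_{\mu^a\in L}\exp\Big(\im\pi\sum_{a,b}\Pi_{ab}\,\mu^a\cdot\mu^b\Big)
\]
is a modular form of weight $d/2$ in every degree. In degree zero we put $\Theta_L=1$.

For $\eta=(\eta',\eta'')\in\{0,1\}^g\times\{0,1\}^g$ take $\sigma_a=(-1)^{\eta_a'}$ and $\tau_a=(-1)^{\eta_a''}$, with no insertions. Write $Z_\eta$ for $Z_{\bm\sigma,\bm\tau}$ in rank one. In rank $d$ it is then $Z_\eta^d$, and $Z_0=\det(I-A)^{-1/2}$.

Each $\eta\ne0$ defines an unramified double cover of $\Sg$ and a local system $\Z_\eta$. The lattice $H_1(\Sg,\Z_\eta)/\text{torsion}$ has rank $2g-2$ and a unimodular intersection form. The periods of the rank one holomorphic twisted forms over a symplectic basis give a period matrix $\Pi_\eta$ of degree $g-1$ for the Prym variety of the cover \cite[Ch.~4]{F}. Call the momenta \emph{$L$-integral} if $\alpha^a,\xi^a\in L$ for all $a$ and $\sum_a\lambda^a=0$.

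\begin{proposition}\label{prop:prym}
For $L$-integral momenta, $\zeta=1$. The sum of $e^{Q/2}$ over all $L$-integral momenta is $\Theta_L(\Omega)$ if $\eta=0$. For $\eta\ne0$ it is $\Theta_L(\Pi_\eta)$, for a symplectic basis independent of $L$.
\end{proposition}
\begin{proof}
By \eqref{eq:lambda}, $\lambda^a=2\xi^a$ if $\sigma_a=-1$, $\lambda^a=-2\alpha^a$ if $(\sigma_a,\tau_a)=(1,-1)$, and $\lambda^a=0$ otherwise. As $L$ is even, $\cR\subset4\Z$ and so $\zeta=1$. The case $\eta=0$ is Remark~\ref{rem:untw}.

Let $\eta\ne0$. Call a handle twisted if $(\sigma_a,\tau_a)\neq(1,1)$, and relabel so that the $g$th handle is twisted. Define vectors $\mu^a\in L$ and chains $\fa_a,\fb_a$ with coefficients in $\Z_\eta$ as follows.
\[
\begin{array}{c|ccc}
(\sigma_a,\tau_a)&\mu^a&\fa_a&\fb_a\\\hline
(1,1)&\alpha^a&\cA_a&\cB_a\\
(1,-1)&-\alpha^a&\half\delta_a&2[z_0,p_a]-\cB_a\\
(-1,\pm1)&\xi^a&\half\delta_a&2[z_0,p_a]+\cA_a
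\end{array}
\]
The class $\half\delta_a$ is integral. Indeed $\delta_a$ is homologous to the boundary of a period cell, whose sides occur with the even coefficients $\pm(1-\sigma_a)$ and $\pm(1-\tau_a)$. For a twisted handle, $\partial\fb_a=-2z_0$. For $a<g$ we therefore obtain cycles $\fb_a'=\fb_a-\fb_g$ if $a$ is twisted, and $\fb'_a=\fb_a$ otherwise.

The $\mu^a$ of the twisted handles sum to zero. Hence $\mu^1,\ldots,\mu^{g-1}$ range freely over $L$, and
\[
\int_{\fa_a}\nu=\tpi\mu^a,\qquad Q=\sum_{a<g}\mu^a\cdot\int_{\fb_a'}\nu .
\]
The path $[z_0,p_a]$ crosses a slightly enlarged $\delta_a$ once, inwards. So for $a,b<g$ the intersection numbers are $\fa_a\cdot\fa_b=0$ and $\fa_a\cdot\fb_b'=\delta_{ab}$. Modulo 2 the chains $\fb_a$ are loops lying in distinct handles, so the skew matrix $n_{ab}=\fb_a'\cdot\fb_b'$ has even entries. The cycles $\fa_a$ and $\fb_a'-\half\sum_bn_{ab}\fa_b$ are thus integral, and they form a symplectic basis. This correction does not change $Q$, because $n_{ab}$ is skew. Therefore $Q=\tpi\sum_{a,b<g}(\Pi_\eta)_{ab}\,\mu^a\cdot\mu^b$.
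\end{proof}

\subsection{The genus $g$ orbifold partition function}
We recall the following from \cite{FLM,DGM}. The VOA $V_L=\bigoplus_{\lambda\in L}M_\lambda$ is built from a central extension $\widehat L\to L$, $x\mapsto\overline x$, by $\pm1$. The automorphism $\theta x=(-1)^{\overline x^2/2}x^{-1}$ induces an involution of $V_L$ acting as $-1$ on $\h$, with eigenspaces $V_L^\pm$. The central subgroup $\Xi=\{x\,\theta(x)^{-1}\}$ maps isomorphically onto $2L$. The group $\widehat L/\Xi$ is extraspecial. Its faithful irreducible module $T$ has dimension $2^{d/2}$, and its character vanishes off the centre $\{\pm1\}$.

On the twisted module $V_L^T=M_0^{-1}\otimes T$, the vertex operator of $x\in\widehat L$ at $1$ is $\cY_{-1}(e^{\overline x},1)\otimes x$. We let $\theta$ act on $V_L^T$ by $(-1)^{2L(0)-d/8}$, which is $\hat\tau\otimes1$ for $\tau=-1$. The orbifold $V_L^{\mathrm{orb}}$ is the direct sum of $V_L^+$ and the integral weight subspace of $V_L^T$. It is a self-dual VOA of CFT type, $\Z_2$-graded by this decomposition. For the Leech lattice $\Lambda$ it is $V^\natural$.

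Realize $E_8$ as $D_8\cup(D_8+(\half,\ldots,\half))$, let $\varpi=(1,0,\ldots,0)$, and put
\[
\vartheta_\eta(\Omega):=\sum_{\mu^a\in E_8+\eta_a'\varpi}\exp\Big(\im\pi\sum_{a,b}\Omega_{ab}\,\mu^a\cdot\mu^b+\tpi\sum_a\eta_a''\,\varpi\cdot\mu^a\Big).
\]

\begin{theorem}\label{thm:orb}
Let $L$ be even unimodular of rank $d=8k$. For every $g\ge1$, the series \eqref{eq:ZV} for $V_L^{\mathrm{orb}}$ converges on $\Cg$ to
\[
Z^{(g)}_{V_L^{\mathrm{orb}}}=\frac1{2^g\det(I-A)^{d/2}}\left(\Theta_L(\Omega)+\sum_{\eta\ne0}(-1)^{k\,\eta'\cdot\eta''}\,\Theta_L(\Pi_\eta)\left(\frac{\vartheta_\eta(\Omega)}{\Theta_{E_8}(\Pi_\eta)}\right)^{k}\right).
\]
Each summand is holomorphic on $\Xt$ and independent of the symplectic basis used for $\Pi_\eta$. The case $L=\Lambda$, $k=3$ is the partition function of $V^\natural$.
\end{theorem}
\begin{proof}
For $e',e''\in\{0,1\}$ define $H[e',e'']$ in the completion of $V_L$ by
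\[
\langle v,H[e',e'']\rangle=\Tr\big(Y(Rv,1)\,\theta^{e''}q^{L(0)}\big),\qquad v\in V_L,
\]
with the trace over $V_L$ if $e'=0$ and over $V_L^T$ if $e'=1$. These traces vanish for $v\in V_L^-$, so $H[e',e'']$ lies in the completion of $V_L^+$. By the $\Z_2$-grading, so does the handle vector of $V_L^{\mathrm{orb}}$. The two summands of $V_L^{\mathrm{orb}}$ are the images of $\half(1+\theta)$ on $V_L$ and of $\half(1+(-1)^k\theta)$ on $V_L^T$. By Lemma~\ref{lem:trace} its handle vector is therefore $\half\sum_{e',e''}(-1)^{ke'e''}H[e',e'']$. Then \eqref{eq:ZH} gives
\begin{equation}\label{eq:sectors}
Z^{(g)}_{V_L^{\mathrm{orb}}}=2^{-g}\sum_\eta(-1)^{k\,\eta'\cdot\eta''}Z_L[\eta],\qquad
Z_L[\eta]:=Z^{(0)}(\ldots;H_a[\eta_a',\eta_a''],w_a;\ldots),
\end{equation}
where the genus zero function is computed in $V_L$.

For $\lambda\in2L$ choose $e^\lambda$ in $\Xi$. These vectors multiply with trivial cocycle, and $\langle e^{-\lambda},e^\lambda\rangle=(-1)^{\lambda^2/2}=1$. We claim that
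\begin{gather*}
H[0,0]=\sum_{\alpha\in L}H(1,1;\alpha,0),\qquad H[0,1]=\sum_{\alpha\in L}H(1,-1;\alpha,-2\alpha),\\
H[1,e'']=2^{d/2}\sum_{\lambda\in2L}H(-1,(-1)^{e''};0,\lambda).
\end{gather*}
The first formula is conservation of charge. In the second, only vectors $v$ of charge $2\alpha$ contribute to the trace over $M_\alpha$. No sign arises, because $e^{2\alpha}\theta(x)=x$ whenever $\overline x=\alpha$. The third formula follows from the character of $T$.

Thus $Z_L[\eta]$ is $2^{d|\eta'|/2}$ times the sum of $\cF$ over all $L$-integral momenta, where $|\eta'|=\sum_a\eta_a'$. By \eqref{eq:mid}, each term is $Z_\eta^d\prod_a\epsilon_a^{(\lambda^a)^2/2}\chi_a^{(\alpha^a)^2/2}$ times the exponential of a quadratic form in the momenta. The coefficients of this form are holomorphic in $(\bm\epsilon,\bm\chi^{1/2})$ at the origin. The sum therefore converges normally near the origin and may be expanded termwise. Writing $\Pi_0=\Omega$, Theorem~\ref{thm:main} and Proposition~\ref{prop:prym} give
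\begin{equation}\label{eq:ZL}
Z_L[\eta]=\big(2^{4|\eta'|}Z_\eta^8\big)^k\,\Theta_L(\Pi_\eta).
\end{equation}

We evaluate the first factor by taking $L=E_8$. The automorphism group of $V_{E_8}$ is $E_8(\C)$. It has two conjugacy classes of involutions, whose fixed Lie subalgebras have dimensions $120$ and $136$ \cite[Ch.~8]{Ka}. Both $\theta$ and $e^{\tpi\varpi(0)}$ have fixed subalgebra of dimension $120$, so they are conjugate by an automorphism $\varphi$. A holomorphic $C_2$-cofinite VOA has a unique irreducible twisted module for each automorphism of finite order \cite{DLM}. Hence $\varphi$ identifies $V_{E_8}^T$ with $V_{E_8+\varpi}=\bigoplus_{\alpha\in E_8+\varpi}M_\alpha$. On this module $(-1)^{2L(0)-1}=e^{\tpi\varpi(0)}$, because $\alpha^2-1-2\varpi\cdot\alpha$ is even. By conservation of charge,
\[
\varphi H[e',e'']=\sum_{\alpha\in E_8+e'\varpi}e^{\tpi e''\varpi\cdot\alpha}\,H(1,1;\alpha,0).
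\]
Genus zero functions are invariant under $\varphi$, so Remark~\ref{rem:untw} gives $Z_{E_8}[\eta]=Z_0^8\,\vartheta_\eta(\Omega)$. Comparing with \eqref{eq:ZL},
\begin{equation}\label{eq:SJ}
\frac{\vartheta_\eta(\Omega)}{\Theta_{E_8}(\Pi_\eta)}=2^{4|\eta'|}\left(\frac{Z_\eta}{Z_0}\right)^8 .
\end{equation}

Equations \eqref{eq:sectors}--\eqref{eq:SJ} prove the formula for small $\bm\epsilon,\bm\chi$. The right sides of \eqref{eq:ZL} and \eqref{eq:SJ} are holomorphic on $\Xt$, by Theorem~\ref{thm:main}(ii) and because period matrices have positive definite imaginary part. The coefficients of \eqref{eq:ZV} are rational in $\bm w$, so Lemma~\ref{lem:cont} extends the formula to all of $\Cg$. Finally, $\Theta_L/\Theta_{E_8}^k$ has weight zero, so its value at $\Pi_\eta$ does not depend on the basis.
\end{proof}

\begin{remark}
Multiplying the formula for $V^\natural$ by $\det(I-A)^{12}$ gives, for all $g$, the weight $12$ Teichm\"uller modular form whose existence is proved in \cite[Theorem~1.1]{CC}. Identity \eqref{eq:SJ} is a form of the Schottky--Jung proportionality, cf.\ \cite{F,DVV}.
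\end{remark}

\begin{example}
For $g=1$ the three functions $\vartheta_\eta$ are $(\theta_3\theta_4)^4$, $(\theta_2\theta_3)^4$ and $(\theta_2\theta_4)^4$ in terms of Jacobi theta constants. We recover the graded dimension
\[
Z^{(1)}_{V^\natural}=\frac{\Theta_\Lambda+(\theta_3\theta_4)^{12}+(\theta_2\theta_3)^{12}-(\theta_2\theta_4)^{12}}{2\prod_{n\ge1}(1-q^n)^{24}}=1+196884q^2+\cdots .
\]
\end{example}

\begin{example}
For $g=2$ the fifteen Prym varieties are elliptic curves. In degree one $\Theta_\Lambda/\Theta_{E_8}^3=1-720/j$, where $j$ is the elliptic modular invariant. Hence
\[
Z^{(2)}_{V^\natural}=\frac1{4\det(I-A)^{12}}\left(\Theta_\Lambda(\Omega)+\sum_{\eta\ne0}(-1)^{\eta'\cdot\eta''}\,\vartheta_\eta(\Omega)^3\Big(1-\frac{720}{j(\Pi_\eta)}\Big)\right).
\]
\end{example}

\section{Appendix}
We prove the trace formula used in Section~4.2. It is a version of the genus one comparison in \cite{TW}, with the insertion placed at infinity. We use the standard identities \cite{FHL}
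\begin{equation}\label{eq:conj}
\begin{gathered}
e^{xL(-1)}Y(v,z)e^{-xL(-1)}=Y(v,z+x),\qquad x^{L(0)}Y(v,z)x^{-L(0)}=Y(x^{L(0)}v,xz),\\
e^{xL(1)}Y(v,z)e^{-xL(1)}=Y\Big(e^{x(1-xz)L(1)}(1-xz)^{-2L(0)}v,\frac z{1-xz}\Big),
\end{gathered}
\end{equation}
and the formal $\mathfrak{sl}_2$ relation
\begin{equation}\label{eq:sl2}
e^{xL(1)}e^{yL(-1)}=e^{\frac y{1-xy}L(-1)}(1-xy)^{-2L(0)}e^{\frac x{1-xy}L(1)} .
\end{equation}

\begin{lemma}\label{lem:trace}
Let $V$ be a self-dual VOA of CFT type, let $v\in V$, and let $R$ be as in \eqref{eq:R}. With $\rho=-\epsilon^2q/(1+q)^2$ we have, as formal series in $q$,
\[
\sum_b\rho^{\wt(b)}\langle v,Y(\overline b,\epsilon)b\rangle=\Tr_V\big(Y(Rv,1)q^{L(0)}\big).
\]
For $V=M$ the same holds with the sum and trace over $M_\alpha$, using $\cY$ and the dual basis of \cite{T2}.
\end{lemma}
\begin{proof}
For homogeneous $v$ both sides are proportional to $\epsilon^{\wt(v)}$, so take $\epsilon=1$. Applying skew symmetry, invariance of the form and skew symmetry again, we find
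\[
\langle v,Y(\overline b,1)b\rangle=\big\langle\overline b,\;e^{-L(-1)}\Phi\,e^{-L(1)}(-1)^{L(0)}b\big\rangle,\qquad\Phi:=Y(e^{L(1)}v,1).
\]
The left side of the lemma is therefore $\Tr(\Phi\,\Gamma)$, where $\Gamma=e^{-L(1)}\chi^{L(0)}e^{-L(-1)}$ and $\chi=q/(1+q)^2$. By \eqref{eq:sl2}, the operators
\[
U^{\pm1}=e^{\mp qL(-1)}(1-q^2)^{L(0)}e^{\pm qL(1)}
\]
are mutually inverse, and with $s=q/(1+q+q^2)$ we have
\[
\Gamma=e^{-sL(-1)}\big(s(1+s)\big)^{L(0)}e^{-sL(1)}=Uq^{L(0)}U^{-1}.
\]
The block of $U^{\pm1}$ between weights $n$ and $n'$ is $O(q^{|n-n'|})$. Each power of $q$ in $\Tr(\Phi Uq^{L(0)}U^{-1})$ thus involves only finitely many blocks, and the trace equals $\Tr(U^{-1}\Phi Uq^{L(0)})$. By \eqref{eq:conj},
\[
U^{-1}\Phi U=Y\Big(\Big(\frac{1-q}{1+q}\Big)^{L(0)}e^{-\frac q{1+q}L(1)}e^{L(1)}v,1\Big)=Y(Rv,1).
\]

For $M_\alpha$, skew symmetry and adjunction send intertwiners to intertwiners, and the relevant spaces of intertwiners are one dimensional. So the first step holds up to a constant, and the other steps are unchanged. In the normalization of \cite{T2} both sides begin with $\chi^{\alpha^2/2}$ when $v$ is the vacuum, so the constant is $1$.
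\end{proof}

\end{document}
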